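\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\AON}{\textsc{All-or-Nothing}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\REV}{\mathcal{REV}}
\newcommand{\pmin}{p_{\min}}

\begin{document}

\title{Walrasian Pricing in Multi-unit Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers identical units at a single price to buyers with known budgets and private
valuations, and must give each buyer a bundle that it demands. Br\^anzei, Filos-Ratsikas,
Miltersen and Zeng designed a truthful mechanism for this problem, showed that it is optimal for
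revenue and welfare in mildly competitive markets, and proved that truthful mechanisms have to
waste units. We give a short, self-contained proof of their theorem. Truthfulness needs no case
analysis, the lower bound uses two valuation profiles, and the impossibility result uses three,
with no characterization of truthful mechanisms. We also show that their mechanism is optimal at
every level of competition.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the plainest ways to sell many copies of a good is to name a price and let everyone buy
what they want. When the units are indivisible and the buyers have budgets, there may be no price
at which demand equals supply. The seller can still choose a price at which all demands can be
met, and keep what is left over. Such an outcome is called a (Walrasian) envy-free pricing
\cite{GHK05}.

Choosing the price well requires knowing the valuations, and a buyer may understate its valuation
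in the hope of paying less. Br\^anzei, Filos-Ratsikas, Miltersen and Zeng \cite{BFMZ17} resolved
this tension with the \AON{} mechanism, which charges the lowest envy-free price and never fills
an order partially. In this paper we give a simpler proof of their main theorem.

\subsection{Model and Results}

There are $m$ units and $n$ buyers. Buyer $i$ has a private valuation $v_i$ per unit and a known
budget $B_i$. Competition is measured by the \emph{market share} $s^*$, the largest fraction of
the sales that can go to one buyer at the lowest envy-free price. Formal definitions are given
in the sections below.

\begin{maintheorem}[\cite{BFMZ17}]
In linear multi-unit auctions with known budgets:
\begin{itemize}
\item No in-range envy-free mechanism is both truthful and non-wasteful.
\item There is a truthful envy-free mechanism with approximation ratio at most
$\max\{2,\frac{1}{1-s^*}\}$ for revenue and at most $\frac{1}{1-s^*}$ for welfare. In particular,
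its welfare ratio tends to $1$ as $s^*\to 0$. On the markets with $s^*\le 1/2$, no truthful
envy-free mechanism has a better ratio for either objective.
\end{itemize}
\end{maintheorem}

The in-range condition rules out prices above all the valuations. It is omitted from the informal
statement in \cite{BFMZ17} but is part of the formal one (their Theorem~7). It is needed, since a
mechanism that prices everybody out of the market is truthful and non-wasteful.

Our proof rests on three observations.
\begin{itemize}
\item \emph{A lie with positive utility produces an outcome that is envy-free for the true
valuations.} Under \AON{} it therefore cannot lower the price. This one step replaces the case
analysis by type of buyer and type of report in \cite{BFMZ17}.

\item \emph{If a buyer is turned away, then that buyer alone could absorb all the unsold units.}
So at most an $s^*$ fraction of the units is unsold. We can then compare the mechanism with any
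envy-free pricing directly, without the exchange argument that \cite{BFMZ17} uses to put an
optimal allocation in a normal form.

\item \emph{A buyer who can gain nothing by telling the truth must get nothing by underbidding.}
This drives both negative results. The lower bound takes two profiles instead of a chain of about
$m/2$. The impossibility theorem no longer needs the inductive characterization of prices in
\cite[Lemma~6]{BFMZ17}.
\end{itemize}

The shorter argument also gives slightly more. The lower bound in \cite{BFMZ17} is
$2-\frac{4}{m+2}$, on markets of share $\frac12+\frac1m$, just outside the class for which
optimality is claimed. Ours is $2$, on markets of share exactly $\frac12$. In the appendix, which
the proof of the Main Theorem does not use, we show that both ratios are the best possible under
every bound on the market share, and we extend the guarantees to real prices.

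\subsection{Related Work}

The closest work is \cite{BFMZ17}, whose results we cite by their numbers in the arXiv version.
We have not compared our proof with the later journal version. The model, the mechanism, the
market share and the theorem are all theirs, as are several ingredients that we keep. These are
the rounding estimate behind the factor $2$ for revenue, the use of an indifferent buyer in the
lower bound, and the pattern of three profiles in the impossibility proof. Our first and third
observations also occur, in special cases, inside their arguments. Our contribution is to show
that these ingredients suffice, and we prove everything that we use.

Envy-free pricing was studied as an optimization problem by Guruswami et al.\ \cite{GHK05}, and
for multi-unit markets with budgets by Feldman et al.\ \cite{FFLS12}. Truthful auctions with
budgets, without the envy-freeness requirement, were studied by Borgs et al.\ \cite{BCIMS05} and
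by Dobzinski, Lavi and Nisan \cite{DLN12}. Br\^anzei and Filos-Ratsikas \cite{BF19} analyze best
response dynamics in the present model, and quote the guarantees of \AON{} from \cite{BFMZ17}.

That minimum Walrasian prices give truthful mechanisms is classical for unit-demand buyers
\cite{Leonard83,DG85}. Our welfare bound splits welfare into payments and surplus, as in the usual
proof of the first welfare theorem. Goldberg and Hartline \cite{GH03} showed that truthfulness and
envy-freeness together limit the revenue from digital goods. The use of profiles with two bid
levels in Appendix~\ref{app:share} is familiar from that literature \cite{GHKSW06}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{BFMZ17}, valuations and budgets are positive multiples of some $\epsilon>0$. We take
$\epsilon$ as the unit of money, so they are positive integers. Prices, including those in the
optimal solutions we compare with, come from a set $\mathbb{O}$ of positive reals. In
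\cite{BFMZ17} this is the set of positive multiples of $1/2$. We need only that $\mathbb{O}$ does
not depend on the valuations, contains the positive integers, and has finitely many points in each
bounded interval.

An \emph{allocation} is a vector $\vec{x}\in\mathbb{Z}_{\ge0}^n$ with
$|\vec{x}|:=\sum_i x_i\le m$. At price $p$, buyer $i$ can afford
\[
d_i(p)=\min\{\lfloor B_i/p\rfloor,\,m\}
\]
units, a number that is non-increasing in $p$. Its utility is $(v_i-p)x_i$ if $px_i\le B_i$, and
$-\infty$ otherwise. The buyer is \emph{hungry} at $p$ if $v_i>p$ and \emph{semi-hungry} if
$v_i=p$.

\begin{definition}[Envy-free pricing]
A pair $(\vec{x},p)$ of an allocation and a price is \emph{envy-free} if $x_i=d_i(p)$ for every
hungry buyer, $x_i\le d_i(p)$ for every semi-hungry buyer, and $x_i=0$ for all other buyers.
\end{definition}

A price is \emph{envy-free} if it belongs to such a pair, that is, if
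$\sum_{i:\,v_i>p}d_i(p)\le m$. The price $\max_i v_i$ is always envy-free, so there is a minimum
envy-free price $\pmin$.

\medskip\noindent\textbf{Objectives.}
The welfare and revenue of $(\vec{x},p)$ are $\SW(\vec{x},p)=\sum_i v_ix_i$ and
$\REV(\vec{x},p)=p|\vec{x}|$. The \emph{optimum} of an objective is its maximum over envy-free
pricings. A market is \emph{trivial} if no envy-free pricing sells a unit. Both optima are then
zero, and we exclude such markets when measuring performance.

\medskip\noindent\textbf{Mechanisms.}
An \emph{envy-free mechanism} knows $m$ and the budgets, and maps each profile $\vec{v}$ of
reported valuations to a pricing that is envy-free for $\vec{v}$. Thus it never exceeds a budget,
and a buyer who reports honestly has non-negative utility. It is \emph{truthful} if no buyer can
increase its utility by misreporting, whatever the others report. Its \emph{approximation ratio}
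on a class of markets is the supremum, over that class, of the optimum divided by the value that
the mechanism obtains.

The next lemma is the common step of our two negative results.

\begin{lemma}\label{lem:underbid}
Fix a truthful envy-free mechanism and a profile $\vec{v}$ at which $\pmin\ge v_i$. If buyer $i$
alone changes its report to some $v_i'<v_i$, then it receives no units.
\end{lemma}
\begin{proof}
At $\vec{v}$ the price is at least $v_i$, so buyer $i$ has utility zero. Any unit it received by
reporting $v_i'$ would cost at most $v_i'<v_i$, and would give it positive utility.
\end{proof}

\section{An optimal envy-free and truthful mechanism}\label{sec:AON}

This section proves the second part of the Main Theorem, which is the combination of
Theorems~\ref{thm:truthful}, \ref{thm:performance} and~\ref{thm:lower}. The mechanism is that of
\cite{BFMZ17}.

\begin{center}
\fbox{\parbox{5.2in}{
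{\centering\textsc{All-or-Nothing}\par}
\smallskip
Set the price to $p=\pmin$.
\begin{itemize}
\item Give $d_i(p)$ units to each hungry buyer $i$.
\item Visit the semi-hungry buyers in order of index. Give buyer $i$ exactly $d_i(p)$ units if
that many remain, and skip it otherwise.
\item Give nothing to anyone else.
\end{itemize}
}}
\end{center}

The outcome is envy-free, and every buyer $i$ receives either $0$ or $d_i(p)$ units. The total
demand of the hungry buyers is non-increasing in the price, so on a grid $\pmin$ can be found by
binary search.

\subsection*{Truthfulness of the Mechanism}

\begin{theorem}\label{thm:truthful}
\AON{} is truthful.
\end{theorem}
\begin{proof}
Let $p$ be the price at the true profile $\vec{v}$, and let $(\vec{x}',p')$ be the outcome when
buyer $i$ misreports. Honesty gives non-negative utility, so we may assume that the lie gives
positive utility. Then $p'<v_i$ and $x_i'>0$, and hence $x_i'=d_i(p')$. This is exactly what buyer
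$i$ demands at $p'$ under its true valuation. No other report has changed, so $(\vec{x}',p')$ is
envy-free for $\vec{v}$. By minimality, $p\le p'<v_i$. Thus buyer $i$ is hungry at $p$, and honesty
gives it
\[
(v_i-p)\,d_i(p)\;\ge\;(v_i-p')\,d_i(p'). \qedhere
\]
\end{proof}

\subsection*{Performance of the Mechanism}

\noindent\textbf{Market Share.}
Consider the envy-free allocations at $\pmin$ that sell as many units as possible. The
\emph{market share} $s^*$ of a non-trivial market is the maximum of $x_i/|\vec{x}|$ over these
allocations $\vec{x}$ and all buyers $i$. In particular,
\begin{equation}\label{eq:share}
\text{if $(\vec{x},\pmin)$ is envy-free and $|\vec{x}|=m$, then $x_i\le s^*m$ for all $i$.}
\end{equation}

\begin{theorem}\label{thm:performance}
On every non-trivial market, \AON{} obtains at least a $1-s^*$ fraction of the optimal welfare and
at least a $\min\{\frac12,1-s^*\}$ fraction of the optimal revenue.
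\end{theorem}
\begin{proof}
Let $(\vec{x},p)$ be the outcome of the mechanism, and let $(\vec{y},q)$ be any envy-free pricing.
Since $q\ge p$, we have $y_i\le d_i(p)$ for all $i$, and $y_i=0$ whenever $v_i<p$. We first show
that
\begin{equation}\label{eq:units}
|\vec{x}|\;\ge\;(1-s^*)\,|\vec{y}|.
\end{equation}
If no buyer is skipped, then $x_i\ge y_i$ for all $i$. If a semi-hungry buyer $\ell$ is skipped,
then $d_\ell(p)>m-|\vec{x}|$. Handing all the $m-|\vec{x}|$ unsold units to $\ell$ gives an
envy-free allocation of $m$ units at price $p$, so $m-|\vec{x}|\le s^*m$ by \eqref{eq:share}. As
$|\vec{y}|\le m$, this proves \eqref{eq:units}.

\smallskip\noindent\emph{Welfare.}
Every buyer satisfies $(v_i-p)x_i\ge(v_i-p)y_i\ge0$. Indeed, $x_i=d_i(p)\ge y_i$ if $v_i>p$, and
both products vanish otherwise. Together with \eqref{eq:units}, this gives
\[
\SW(\vec{x},p)=p|\vec{x}|+\sum_i(v_i-p)x_i
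\;\ge\;(1-s^*)\Bigl(p|\vec{y}|+\sum_i(v_i-p)y_i\Bigr)=(1-s^*)\,\SW(\vec{y},q).
\]

\noindent\emph{Revenue.}
If $q=p$, multiply \eqref{eq:units} by $p$. Suppose that $q>p$. We may assume $s^*<1$, so by
\eqref{eq:share} no buyer receives all $m$ units in $\vec{x}$. A buyer with $y_i\ge1$ has
$v_i\ge q>p$, so $x_i=d_i(p)\ge 1$. Since $x_i<m$, this means $x_i=\lfloor B_i/p\rfloor$, and
therefore
\[
q\,y_i\;\le\;B_i\;<\;p\,(x_i+1)\;\le\;2p\,x_i .
\]
Summing over these buyers gives $\REV(\vec{y},q)\le2\,\REV(\vec{x},p)$.
\end{proof}

On the markets with $s^*\le1/2$, both ratios are thus at most $2$. The case $r=m/2$ of the next
theorem shows that neither can be improved.

\begin{theorem}\label{thm:lower}
Let $1\le r<m$ be integers and let $s=r/m$. On the markets with $m$ units and share $s$, every
truthful envy-free mechanism has approximation ratio at least $\frac{1}{1-s}$, for both welfare
and revenue.
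\end{theorem}
\begin{proof}
Fix an integer $a\ge3$. Take $m-r$ small buyers, each with valuation and budget $a+2$, and one
large buyer with budget $m(a+2)$ and valuation $w\in\{a,a+1\}$. At prices in $[a,a+2]$, a small
buyer can afford exactly one unit and the large buyer can afford all $m$. No price below $w$ is
envy-free, since the large buyer then demands everything and the small buyers demand something.
At price $w$, the small buyers take one unit each and the large buyer can take the other $r$.
Hence $\pmin=w$ and $s^*=r/m$.

By Lemma~\ref{lem:underbid}, applied at $w=a+1$, the large buyer receives nothing when $w=a$. On
that profile the mechanism sells at most $m-r$ units, so its welfare and revenue are at most
$(m-r)(a+2)$. Selling all the units at price $a$ is envy-free, so both optima are at least $ma$.
The ratio is therefore at least $\frac{1}{1-s}\cdot\frac{a}{a+2}$. Now let $a\to\infty$.
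\end{proof}

\section{Impossibility Results}\label{sec:impossibility}

A mechanism is \emph{non-wasteful} if it always sells as many units as an envy-free allocation can
at the price it chooses. It is \emph{in-range} if, on non-trivial markets, its price never exceeds
the highest valuation. The definition in \cite{BFMZ17} takes the highest valuation only among the
buyers who can buy a unit at $\pmin$. That condition implies ours, so the next theorem covers it
and gives the first part of the Main Theorem.

\begin{theorem}\label{thm:impossible}
For all $n\ge2$ and $m\ge3$, there are budgets for which no envy-free mechanism is truthful,
in-range and non-wasteful.
\end{theorem}
\begin{proof}
Suppose there is such a mechanism for the following budgets. Let $k_1=2$ and $k_2=m-1$, and give
buyer $i\in\{1,2\}$ the budget $k_i(m+1)$. Then $d_i(p)=k_i$ for all $p\in[m,m+1]$. The valuations
of these two buyers will be $m$ or $m+1$. (For $m=3$, both budgets are $8$ and the valuations are
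$3$ or $4$.) Since $k_1+k_2=m+1$, no price below $\min\{v_1,v_2\}$ is envy-free. Any further buyers
have valuation and budget $1$, so they never buy.

Start with $v_1=v_2=m$. The mechanism is in-range, so the price is $m$. It is non-wasteful, so it
sells $m=k_1+k_2-1$ units. Hence one buyer, say $i$, receives $k_i$ units and the other, say $j$,
receives $k_j-1\ge1$.

Now raise $v_i$ to $m+1$. Buyer $i$ can secure utility $k_i$ by reporting $m$, so truthfulness
guarantees it at least this much. The price is at least $m$, so it receives at most $k_i$ units.
This forces the price to remain $m$. By non-wastefulness, buyer $j$ still receives $k_j-1\ge1$
units.

Finally, raise $v_j$ to $m+1$ as well. Now $\pmin=m+1=v_j$, yet buyer $j$ receives a unit by
reporting $m$. This contradicts Lemma~\ref{lem:underbid}.
\end{proof}

Call an envy-free pricing \emph{Pareto efficient} if no other envy-free pricing is at least as
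good for the seller and all the buyers, and better for one of them.

\begin{corollary}
No truthful envy-free mechanism is always Pareto efficient.
\end{corollary}
\begin{proof}
Selling more units at the same price helps the seller and changes no buyer's utility, so a Pareto
efficient mechanism is non-wasteful. Selling nothing is dominated by any envy-free pricing that
sells something, so the mechanism is also in-range.
\end{proof}

\section{Discussion}

The positive and negative results have the same cause. A truthful mechanism cannot let an
underbidding buyer lower the price and still take the leftover units. \AON{} withholds exactly
such leftovers, and they amount to less than one buyer's order.

The proof of Theorem~\ref{thm:truthful} also applies to coalitions. If every member gains strictly
from a joint misreport, then every member receives its true demand at the new price. The new
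outcome is then envy-free for the true profile, so the price has not fallen and no member has
gained. All our lower bounds concern deterministic mechanisms, as in \cite{BFMZ17}, and we have
not examined how much randomization can help.

\appendix
\section*{APPENDIX}

\section{Optimality at Every Market Share}\label{app:share}

Theorem~\ref{thm:lower} matches the welfare guarantee at every rational share in $(0,1)$. For
revenue, it leaves open whether the factor $2$ can be beaten when the share is small. It cannot.

\begin{theorem}\label{thm:smallshare}
Let $m\ge2$. On the markets with $m$ units and share $1/m$, every truthful envy-free mechanism has
approximation ratio at least $2$ for revenue.
\end{theorem}
\begin{proof}
Fix an integer $a\ge2$. Take $m$ buyers with budget $2a$, each with a low valuation $a+1$ or a high
valuation $2a$. At prices up to $a$, everyone demands at least two units. At prices in $(a,2a]$,
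everyone can afford exactly one. So on all these profiles $\pmin\in(a,a+1]$, the share is $1/m$,
and no buyer receives more than one unit.

If the price exceeds $a+1$ when all valuations are low, then the mechanism earns nothing and its
ratio is infinite. Otherwise, among the profiles with price at most $a+1$, choose one whose set $H$
of high buyers is largest. Suppose that a low buyer receives a unit there, and raise its valuation
to $2a$. By truthfulness its utility is now at least $a-1>0$, so it receives one unit at a price of
at most $a+1$. This contradicts the choice of $H$.

The revenue on the chosen profile is thus at most $(a+1)|H|$, while the envy-free price $2a$ earns
$2a|H|$. The ratio is at least $\frac{2a}{a+1}$, and is infinite if $H$ is empty. Now let
$a\to\infty$.
\end{proof}

\begin{corollary}
Let $0<s<1$. On the markets with $s^*\le s$, the best approximation ratios of truthful envy-free
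mechanisms are $\frac{1}{1-s}$ for welfare and $\max\{2,\frac{1}{1-s}\}$ for revenue. \AON{}
attains both.
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm:performance}. For the lower bounds, let $r/m$ approach $s$
from below in Theorem~\ref{thm:lower}, and take $m\ge1/s$ in Theorem~\ref{thm:smallshare}.
\end{proof}

\section{Real Prices}\label{app:real}

The mechanism and the optimum have so far used the same set of prices. This matters, because the
half-integer grid can lose welfare against real prices, despite \cite[Lemma~5]{BFMZ17}. With
$m=100$ and two buyers of valuation and budget $1$, a half-integer price sells at most $4$ units,
while the price $1/50$ sells all $100$. Since budgets are known, the loss can be avoided by using
the candidate prices of \cite[Lemma~2]{BFMZ17}.

\begin{lemma}
Let $\mathbb{O}$ consist of the positive integers and the numbers $B_i/k$ for $1\le i\le n$ and
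$1\le k\le m$. Then the optimal welfare and revenue over $\mathbb{O}$ equal those over all positive
real prices.
\end{lemma}
\begin{proof}
Let $(\vec{y},q)$ be envy-free with $q\notin\mathbb{O}$, and let $q'$ be the least element of
$\mathbb{O}$ above $q$. The interval $[q,q')$ contains none of the numbers $B_i/k$, so
$d_i(q')=d_i(q)$ for all $i$. It contains no valuation, so every buyer with $y_i>0$ has
$v_i\ge q'$, and every buyer that is hungry at $q'$ is hungry at $q$. Hence $(\vec{y},q')$ is
envy-free, with the same welfare and at least the same revenue.
\end{proof}

This set $\mathbb{O}$ meets the requirements of Section~\ref{sec:prelim}. When \AON{} is run on it,
with $s^*$ measured at its minimum envy-free price, the mechanism is truthful and the guarantees of
Theorem~\ref{thm:performance} hold against all real prices.

\end{document}
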